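# Density-dependent particle systems converge to nonlinear diffusion equations in the full moderate regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ particles in $\mathbb R^d$ whose diffusivity, drift and weight depend on a kernel estimate of their density with bandwidth $\varepsilon$. For scalar diffusions we prove convergence to the local nonlinear equation whenever $\varepsilon\to0$ and $N\varepsilon^d\to\infty$. The result covers $\partial_t\rho=\Delta\beta(\rho)$ for every nondecreasing $\beta$ with $\beta(0+)=0$, with algebraic rates for porous medium, fast diffusion and Stefan equations. It also covers nonconservative equations, at the level of trajectories. The kernel must be positive definite; neither this condition nor the scaling can be dropped. For smooth nondegenerate matrix diffusions we prove the optimal mean integrated squared error $\varepsilon^4+(N\varepsilon^d)^{-1}$.

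## 1. Problem and results

Le Cavil, Oudjane and Russo [1] proposed to solve

$$\partial_t\rho=\sum_{i,j}\partial_{ij}\big(a_{ij}(t,x,\rho)\rho\big)-\operatorname{div}\big(b(t,x,\rho)\rho\big)+\Lambda(t,x,\rho)\rho,\qquad a=\tfrac12\Phi\Phi^{\mathsf T},\tag{1}$$

on $[0,T]\times\mathbb R^d$ by the weighted particle system

$$\begin{gathered}dX^i_t=\Phi\big(t,X^i_t,u_t(X^i_t)\big)dW^i_t+b\big(t,X^i_t,u_t(X^i_t)\big)dt,\qquad V^i_t=\exp\int_0^t\Lambda\big(s,X_s^i,u_s(X^i_s)\big)ds,\\ \mu_t=\frac1N\sum_{i=1}^NV^i_t\delta_{X^i_t},\qquad u_t=K_\varepsilon*\mu_t .\end{gathered}\tag{2}$$

The $W^i$ are independent Brownian motions, and $K_\varepsilon=\varepsilon^{-d}K(\cdot/\varepsilon)$.

They proved convergence as $N\to\infty$ at fixed $\varepsilon$. They left open the limit $\varepsilon\to0$ and the admissible relation between $N$ and $\varepsilon$. Their simulations showed a squared bias of order $\varepsilon^4$ and a variance of order $(N\varepsilon^d)^{-1}$.

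### Previous results

**Density-dependent noise.** Jourdain and Méléard [3] proved convergence for $\Lambda=0$, smooth nondegenerate coefficients, a restricted class of smooth initial densities, and $\varepsilon$ decreasing logarithmically in $N$. The cross-diffusion result [4] also uses logarithmic scaling. The semilinear case, where only $\Lambda$ depends on the density, is treated in [2]. Wodnicki [5] obtains $\Delta\rho^m$, $m>1$, from a doubly mollified diffusivity, by taking successive limits in $N$, in $\varepsilon$ and in an added viscosity.

For irregular or degenerate $\beta$, the limiting McKean equations were constructed in [6, 7]. The particle algorithm was studied numerically in [8]. The recent account [9] describes propagation of chaos in this setting as an empirical finding.

**Other particle systems.** Nonlinear diffusion can also be generated by a repulsive drift with a gradient flow structure; see Oelschläger [10] and [11, 12, 13]. The strongest result I know is due to Kim and Park [14]. They reach the full regime $N\varepsilon^d\to\infty$ for the porous medium equation with $m\ge2$, including a potential and the limit $m\to\infty$. Their rate requires positive viscosity and positive regular initial data. System (2) has no such gradient flow structure in general.

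### Standing assumptions

Put $\kappa(x)=(1+|x|)^{-d-3}$ and $\kappa_\ell=\ell^{-d}\kappa(\cdot/\ell)$. We assume:

> **(K)** $K$ is a continuous even probability density with $K\le C\kappa$ and $\widehat K\ge0$.

The Gaussian kernel used in [1] satisfies (K). We take $\varepsilon\le1$ and write

$$\lambda=\frac{K_\varepsilon(0)}N=\frac{K(0)}{N\varepsilon^d}.$$

The *moderate regime* is $\varepsilon\to0$, $\lambda\to0$. All results hold for every weak solution of the particle system.

### Every monotone nonlinearity

Let $\beta:[0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous, with $\beta(0)=0$. Flat parts and jumps are allowed. Set $\bar\beta(z)=[\beta(z-),\beta(z)]$ and $\bar\beta(0)=\{0\}$. A *bounded solution* of

$$\partial_t\rho=\Delta\eta,\qquad\eta\in\bar\beta(\rho)\ \text{ a.e.},\tag{3}$$

is a distributional solution with $\rho\in C([0,T];L^1)$, $0\le\rho\le M$ and $\int\rho_t\le\int\rho_0=1$. One exists for every probability density $\rho_0\le M$ [15, 16].

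The corresponding particles have $V^i=1$ and

$$dX^i_t=\sqrt{2\eta^i_t/u_t(X^i_t)}\,dW^i_t,\qquad\eta^i_t\in\bar\beta\big(u_t(X^i_t)\big),\tag{4}$$

with $\eta^i$ progressively measurable. Since $\lambda\le u_t(X^i_t)\le K_\varepsilon(0)$, the coefficients are bounded for fixed $N,\varepsilon$. Weak solutions exist by Skorokhod's theorem if $\beta$ is continuous, and by approximating the graph $\bar\beta$ otherwise.

Define

$$\|w\|_\varepsilon^2=\int\widehat K(\varepsilon\xi)\frac{|\widehat w(\xi)|^2}{|\xi|^2}\frac{d\xi}{(2\pi)^d},\qquad\omega_\varepsilon(g)=\iint\kappa_\varepsilon(x-y)|g(x)-g(y)|^2dx\,dy,$$

and $r_\beta(\lambda)=\sup_{\lambda\le z\le2M}\lambda\beta(z)/z$.

**Theorem A.** *Let $(\rho,\eta)$ be a bounded solution of (3), and let $\lambda\le M$. For any initial positions in (4) and any $t\le T$,*

$$\mathbb E\|\mu_t-\rho_t\|_\varepsilon^2\le\mathbb E\|\mu_0-\rho_0\|_\varepsilon^2+2t\,r_\beta(\lambda)+C_K\int_0^t\omega_\varepsilon\big(\sqrt{\rho_s\eta_s}\big)\,ds.\tag{5}$$

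*Suppose that the $X^i_0$ are i.i.d. with density $\rho_0$ and that $\int|x|\rho_0<\infty$. Put $\mathrm{Err}=\sup_{t\le T}\mathbb E\|u_t-\rho_t\|^2_{\dot H^{-1}}$. Then:*

1. *$\mathrm{Err}\to0$ throughout the moderate regime.*
2. *If $\beta(z)=z^m$ with any $m>0$, then $\mathrm{Err}\le C\big(\varepsilon^2+(N\varepsilon^d)^{-\min(m,1)}\big)$.*
3. *If $\rho_0\in BV$ and $\beta(z)=O(z)$ as $z\to0$, then $\mathrm{Err}\le C\big(\varepsilon+(N\varepsilon^d)^{-1}\big)$.*

For the porous medium equation, the choice $\varepsilon=N^{-1/(d+2)}$ gives $\mathrm{Err}\le CN^{-2/(d+2)}$. No viscosity is needed, and the data may be discontinuous and compactly supported. Part 2 includes fast diffusion with extinction in finite time. Part 3 includes Stefan problems and the threshold model $\beta(z)=z\mathbf 1_{z\ge z_c}$ of [8].

### Nonconservative equations and trajectories

Now let $\Phi=\sqrt{2a}\,I$ with $a\ge0$ scalar, and put $\beta(t,x,z)=z\,a(t,x,z)$. We assume:

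> **(H)** The functions $a,b,\Lambda$ are continuous on $[0,T]\times\mathbb R^d\times[0,\infty)$, and $b,\Lambda$ are bounded. The function $\beta$ is strictly increasing in $z$. For some $m\ge1$ and $c>0$, we have $a\le C(1+z^{m-1})$ everywhere and $a\ge cz^{m-1}$ for $z\ge1$.

For uniqueness only, we use a further condition. Write $[h]_{z'}^z=h(t,x,z)-h(t,x,z')$.

> **(U)** For each $R$ there is $L_R$ such that, for all $t,x$ and $z,z'\in[0,R]$,
> $$\big|[\beta]_{z'}^z\big|^2+\big|[zb]_{z'}^z\big|^2+\big|[z\Lambda]_{z'}^z\big|^2\le L_R\,(z-z')\,[\beta]_{z'}^z .$$

Condition (U) holds for coefficients that are uniformly Lipschitz in $z$ and satisfy $\partial_z\beta\ge c$. It also holds for $a=z^{m-1}$, $m>1$, when $b$ and $\Lambda$ are Lipschitz functions of $z^{m-1}$ vanishing at $0$.

Let $Q^N=\frac1N\sum_i\delta_{(X^i,V^i)}$, a random probability measure on $C([0,T];\mathbb R^{d+1})$.

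**Theorem B.** *Assume (H). Let the $X_0^i$ be i.i.d. with law $\zeta\in H^{-1}(\mathbb R^d)$. Consider (2) in the moderate regime, and let $1\le q<m+1$.*

1. *The laws of $(Q^N,u)$ are relatively compact, with $u$ taken in the norm topology of $L^q((0,T)\times\mathbb R^d)$. For every limit $(Q,\rho)$, almost surely $\rho\in L^{m+1}$ and $Q$ is the law of a weak solution $(Y,V)$ of*
$$dY_t=\sqrt{2a}\,dW_t+b\,dt,\quad Y_0\sim\zeta,\quad V_t=e^{\int_0^t\Lambda\,ds},\quad\int\varphi\,\rho_t=E_Q[\varphi(Y_t)V_t].\tag{6}$$
*Here the coefficients are evaluated at $(t,Y_t,\rho(t,Y_t))$. In particular, $\rho$ solves (1).*
2. *Suppose also that (U) holds and that (1) has a nonnegative solution $\bar\rho\in L^\infty(0,T;L^1\cap L^\infty)$ with initial datum $\zeta$. Then $\mathbb E\int_0^T\|u_t-\bar\rho_t\|_q^q\,dt\to0$. Moreover, $Q^N$ converges in probability to the unique law solving (6) with $\rho=\bar\rho$.*

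For exchangeable particles, the last assertion is propagation of chaos on path space [21, Proposition I.2.2].

Theorem B also answers the regularization question of [1]. Suppose the assumptions of part 2 and of [1, Theorem 7.1] hold. Choosing $N=N(\varepsilon)$ large shows that their regularized solution $u^\varepsilon$ converges to $\bar\rho$ in $L^1_{\rm loc}$.

### Matrix diffusions and the optimal error

**Theorem C.** *Let $K$ be a Schwartz function satisfying (K). Let $\Phi,b,\Lambda$ be bounded. Assume that they and all their $(x,z)$-derivatives are bounded and uniformly continuous on each set $\{z\le R\}$. Let $\rho\ge0$ solve (1), with $\rho\in C([0,T];H^k)$ for all $k$. Assume that, for some $c>0$,*

$$a\ge cI\quad\text{and}\quad\partial_z(za)\ge cI\qquad\text{at all points }(t,x,\rho(t,x)).$$

*Let the $X^i_0$ be i.i.d. with density $\rho_0$. For every $\gamma>0$ there is $C$ such that, whenever $N\varepsilon^{d+\gamma}\ge1$,*

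$$\mathbb E\int_0^T\|u_t-\rho_t\|_2^2\,dt\le C\Big(\varepsilon^4+\frac1{N\varepsilon^d}\Big).$$

There is no smallness assumption. The choice $\varepsilon=N^{-1/(d+4)}$ gives the error $N^{-4/(d+4)}$. The bound is optimal: for the heat equation, $u_t$ is an ordinary kernel density estimator, whose error has exactly this order.

### The hypotheses of Theorem A are needed

**Proposition D.**

1. *If $\lambda\ge\lambda_0>0$ along a sequence, convergence fails for $\beta(z)=z\min(z,\lambda_0)$ and suitable i.i.d. initial data.*
2. *Suppose $K$ satisfies (K), except that $\widehat K$ takes a negative value. Let $\beta(z)=(z-1)_+$. Along any moderate sequence there are initial configurations in a fixed cube, with $u_0$ uniformly bounded and $\mu_0\to\rho_0$ weakly, for which convergence fails. Under (K), convergence holds for all configurations with these properties.*

Matrix diffusions are treated here only in the smooth nondegenerate case. I do not claim that the rates in Theorem A are optimal, and I do not treat time discretization.

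## 2. The key inequality

Juxtaposition of a kernel with a function or measure denotes convolution, and $\langle\cdot,\cdot\rangle$ is the integral pairing. By (K), $\widehat K$ is integrable and $0\le\widehat K\le1$.

For $\mu=\sum_i m_i\delta_{x_i}$ with $m_i>0$, put

$$u=K_\varepsilon\mu,\qquad\theta=\mu/u .$$

The mass is then $u\,\theta$, and the quantity under the Laplacian is $\beta(u)\,\theta$. If $\theta$ were Lebesgue measure, Brezis's $H^{-1}$ monotonicity [17] would apply. We will see that a one-sided comparison is enough, and that it holds for every configuration.

**Lemma 1.** *For every $f\in L^2(\mathbb R^d)$,*

$$\int(K_\varepsilon f)^2\,d\theta\le\langle f,K_\varepsilon f\rangle\le\|f\|_2^2 .$$

*Proof.* The kernel is even and nonnegative, and $2\psi(x)\psi(y)\le\psi(x)^2+\psi(y)^2$. Hence, for any function $\psi$,

$$\langle\psi\mu,K_\varepsilon(\psi\mu)\rangle\le\int\psi^2u\,d\mu.\tag{7}$$

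Take $\psi=K_\varepsilon f/u$, and let $I=\int(K_\varepsilon f)^2d\theta$. Then $I=\int\psi^2u\,d\mu=\langle\psi\mu,K_\varepsilon f\rangle$. Since $\widehat K\ge0$, Cauchy–Schwarz applies to the form $\langle\cdot,K_\varepsilon\cdot\rangle$. Together with (7), it gives $I^2\le I\langle f,K_\varepsilon f\rangle$. ∎

Inequality (7) is Schur's test. The lemma was suggested by the maximum diversity theorem of Leinster, Meckes and Roff [18], which contains its analogue for constant $f$ on a torus. What matters below is that the constant is exactly $1$.

**Lemma 2.** *The following hold uniformly in $\mu$.*

- *(a) $\theta(B(x,\varepsilon))\le C\varepsilon^d$ and $K_\varepsilon\theta\le C$.*
- *(b) For $g\in L^2$, $\ \int K_\varepsilon(g^2)\,d\theta\le\langle g,K_\varepsilon g\rangle+C\omega_\varepsilon(g)$.*
- *(c) For $0\le\varphi\in C_c$, $\ \limsup_{\varepsilon\to0}\int\varphi\,d\theta\le\int\varphi\,dx$.*

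*Proof.* (a) Apply Lemma 1 to $f=\mathbf 1_{B(x,R\varepsilon)}$, with $R$ so large that $K_\varepsilon f\ge\frac12$ on $B(x,\varepsilon)$. This gives the first bound. The function $\kappa_\varepsilon$ varies by a bounded factor on balls of radius $\varepsilon$. Hence $K_\varepsilon\theta\le C$, and also

$$\int K_\varepsilon(x-y)K_\varepsilon(x-y')\,\theta(dx)\le C(\kappa_\varepsilon*\kappa_\varepsilon)(y-y')\le C\kappa_\varepsilon(y-y').$$

(b) Integrate the identity

$$K_\varepsilon(g^2)(x)=(K_\varepsilon g)^2(x)+\tfrac12\iint K_\varepsilon(x-y)K_\varepsilon(x-y')|g(y)-g(y')|^2dy\,dy'$$

against $\theta$. Then use Lemma 1 and the preceding bound.

(c) Apply Lemma 1 to $f=\sqrt\varphi$. We have $K_\varepsilon f\to f$ uniformly, and $\theta(\operatorname{supp}\varphi)$ is bounded by (a). ∎

**The energy identity.** Let $p_s$ be the kernel of $e^{s\Delta}$, and let $\Gamma_\delta=\int_0^\delta p_s*K_\varepsilon\,ds$. Then

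$$\widehat\Gamma_\delta(\xi)=\widehat K(\varepsilon\xi)h_\delta(\xi),\qquad0\le h_\delta(\xi)=\frac{1-e^{-\delta|\xi|^2}}{|\xi|^2}\le\min(\delta,|\xi|^{-2}).$$

Thus $\Gamma_\delta$ is even and belongs to $C_b^2\cap L^1$. Moreover,

$$-\Delta\Gamma_\delta=K_\varepsilon-p_\delta*K_\varepsilon,\qquad0\le-\Delta\Gamma_\delta(0)\le K_\varepsilon(0).$$

For scalar diffusivities $a_i$, Itô's formula gives

$$d\langle\mu,\Gamma_\delta\mu\rangle=2\int(a\Delta+b\cdot\nabla+\Lambda)(\Gamma_\delta\mu)\,d\mu\,dt-\frac{2\Delta\Gamma_\delta(0)}{N^2}\sum_i(V^i)^2a_i\,dt+d\mathcal M,\tag{8}$$

where $\mathcal M$ is a martingale. The second term corrects for the diagonal $i=j$. It is at most $2\lambda\max_iV^i\int a\,d\mu\,dt$.

## 3. Proof of Theorem A

We use $\|\mu-\rho\|_\varepsilon^2$ as a modulated energy, in the spirit of [10, 19]. Write

$$w=\mu-\rho,\qquad u_i=u(X^i),\qquad\theta_i=\frac1{Nu_i},\qquad a\mu=\sum_i\theta_i\eta^i\delta_{X^i}.$$

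**Step 1: evolution of the energy.** Since $\Gamma_\delta,\Delta\Gamma_\delta\in L^1$ and $\rho,\eta$ are bounded, equation (3) gives $\partial_t(\Gamma_\delta\rho)=(\Delta\Gamma_\delta)\eta$. Combine (8) with Itô's formula for $\langle\mu,\Gamma_\delta\rho\rangle$ and the chain rule for $\langle\rho,\Gamma_\delta\rho\rangle$. This yields

$$\mathbb E\langle w_t,\Gamma_\delta w_t\rangle\le\mathbb E\langle w_0,\Gamma_\delta w_0\rangle+2\mathbb E\int_0^t\Big(\langle p_\delta K_\varepsilon w-K_\varepsilon w,\,a\mu-\eta\rangle+\lambda\sum_i\theta_i\eta^i\Big)ds.$$

Let $\delta\to\infty$ with $N,\varepsilon$ fixed. For every $z>0$ we have $\eta\le\beta(z)+\beta(M)\rho/z$. Therefore

$$|\langle p_\delta K_\varepsilon w,a\mu-\eta\rangle|\le C_{N,\varepsilon,z}\,\delta^{-d/2}+2\beta(z).$$

Since $\beta(0+)=0$, this term vanishes in the limit. By monotone convergence in Fourier space,

$$\mathbb E\|w_t\|_\varepsilon^2\le\mathbb E\|w_0\|_\varepsilon^2+2\mathbb E\int_0^t\Big(\lambda\sum_i\theta_i\eta^i-\langle K_\varepsilon w,a\mu-\eta\rangle\Big)ds.\tag{9}$$

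**Step 2: monotonicity.** Define $D=\sum_iD_i$, where

$$D_i=\theta_i\int K_\varepsilon(X^i-y)\,\big(u_i-\rho(y)\big)\big(\eta^i-\eta(y)\big)\,dy .$$

Each $D_i$ is nonnegative, because $\bar\beta$ is monotone. Expanding the product and using $\theta_iu_i=1/N$ gives

$$\langle K_\varepsilon w,a\mu-\eta\rangle=D+\langle K_\varepsilon\rho,\eta\rangle-\int K_\varepsilon(\rho\eta)\,d\theta .$$

Put $g=\sqrt{\rho\eta}\in L^2$. Since $\rho(x)\eta(y)+\rho(y)\eta(x)\ge2g(x)g(y)$, we have $\langle K_\varepsilon\rho,\eta\rangle\ge\langle g,K_\varepsilon g\rangle$. Lemma 2(b) now yields

$$\langle K_\varepsilon w,a\mu-\eta\rangle\ge D-C\omega_\varepsilon(g).\tag{10}$$

**Step 3: the Itô correction.** If $u_i\le2M$, then $\lambda\theta_i\eta^i\le r_\beta(\lambda)/N$, because $u_i\ge\lambda$.

If $u_i>2M$, then $\eta^i\ge\beta(M)\ge\eta$ and $u_i-\rho\ge M$. Hence $D_i\ge M\theta_i(\eta^i-\beta(M))$, and

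$$\lambda\theta_i\eta^i\le\frac\lambda MD_i+\frac{\lambda\beta(M)}{2MN}\le D_i+\frac{r_\beta(\lambda)}N.$$

Summing gives $\lambda\sum_i\theta_i\eta^i\le D+r_\beta(\lambda)$. Together with (9) and (10), this proves (5).

**Step 4: consequences.** For i.i.d. initial data,

$$\mathbb E|\widehat w_0(\xi)|^2=N^{-1}\mathbb E\big[1-\cos\xi\cdot(X-X')\big]\le N^{-1},$$

where $X,X'$ are independent with density $\rho_0$. Frequencies $|\xi|>1$ therefore contribute at most $\lambda$ to $\mathbb E\|w_0\|_\varepsilon^2$. The other frequencies contribute at most $C/N$, because $\int_{|\xi|\le1}(1-\cos\xi\cdot h)|\xi|^{-2}d\xi\le C|h|$.

Next, $\widehat K^2\le\widehat K$ and $|1-\widehat K(\xi)|\le C|\xi|$ give

$$\|u-\rho\|_{\dot H^{-1}}\le\|w\|_\varepsilon+C\varepsilon\|\rho\|_2 .$$

Consequently,

$$\mathrm{Err}\le C\Big(\varepsilon^2+\lambda+r_\beta(\lambda)+\int_0^T\omega_\varepsilon(g_s)\,ds\Big).$$

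*Part 1.* We have $r_\beta(\lambda)\le\beta(\sqrt\lambda)+\sqrt\lambda\,\beta(2M)\to0$. The integral tends to zero by continuity of translations in $L^2((0,T)\times\mathbb R^d)$.

Part 1 implies that $\rho$ is unique. We may therefore use the standard estimates for the solution constructed by smooth approximation [15, 16]:

$$|\rho_t|_{BV}\le|\rho_0|_{BV},\qquad\int_0^T\|\nabla\eta\|_2^2\,dt\le\beta(M).$$

When $\beta(z)=z^m$, we also have $\int_0^T\|\nabla\rho^{(m+1)/2}\|_2^2\,dt\le C_m\|\rho_0\|_2^2$. These estimates come from $L^1$ contraction and from testing the equation with $\eta$ and with $\rho$.

*Part 2.* Here $g=\rho^{(m+1)/2}$. Use $\omega_\varepsilon(g)\le C\varepsilon^2\|\nabla g\|_2^2$ and $r_\beta(\lambda)\le C\lambda^{\min(m,1)}$.

*Part 3.* Here $r_\beta(\lambda)\le C\lambda$. Also,

$$|g(x)-g(y)|^2\le2\rho(x)|\eta(x)-\eta(y)|+2\beta(M)|\rho(x)-\rho(y)|.$$

Thus $\omega_\varepsilon(g)\le C\varepsilon\big(\|\rho\|_2\|\nabla\eta\|_2+|\rho|_{BV}\big)$. ∎

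## 4. Proof of Theorem B

The weights are bounded above and below by positive constants, and we may assume $\lambda\le1$. We suppress the arguments $(t,x)$ of the coefficients. Double integrals are over $(0,T)\times\mathbb R^d$.

**Step 1: a priori bounds.** Let $\delta\le1$, so that $|\xi|h_\delta$ and $h_\delta$ are at most $\sqrt\delta$. Cauchy–Schwarz in Fourier space and (7) give

$$\Big|\int(b\cdot\nabla+\Lambda)(\Gamma_\delta\mu)\,d\mu\Big|\le C\sqrt\delta\int u\,d\mu .$$

Also $\mathbb E\langle\mu_0,\Gamma_\delta\mu_0\rangle\le e(\delta)+\lambda$, where $e(\delta)=(2\pi)^{-d}\int h_\delta|\widehat\zeta|^2$. Since $\zeta\in H^{-1}$, we have $e(\delta)\to0$ as $\delta\to0$. Identity (8) therefore yields

$$\mathbb E\iint(u-p_\delta u)\,a(u)\,d\mu\,dt\le e(\delta)+\lambda+C\,\mathbb E\iint\big(\sqrt\delta\,u+\lambda a(u)\big)d\mu\,dt.\tag{11}$$

By (H), $z\le1+\beta(z)/c$. For every $\alpha>0$ we also have $a(z)\le\alpha\beta(z)+C_\alpha$. Finally, $p_\delta u\le C\delta^{-d/2}$. Fix $\delta$ small, then $\alpha$ small, and absorb terms in (11). We obtain

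$$\mathbb E\iint\big(\beta(u)+u^m\big)\,d\mu\,dt\le C.\tag{12}$$

Since $u=K_\varepsilon(u\theta)$, Hölder's inequality and Lemma 2(a) give $u^{m+1}\le CK_\varepsilon(u^m\mu)$. Hence

$$\mathbb E\iint u^{m+1}\,dx\,dt\le C.\tag{13}$$

**Step 2: tightness.** For each particle and each $R$,

$$\int_s^ta_i\,dr\le C_R(t-s)+\frac1R\int_0^T\beta(u(X^i_r))\,dr.$$

By (12), the brackets of a uniformly chosen particle are tight in $C[0,T]$. Its martingale coordinates are time-changed Brownian motions, so they are tight too. Its drift part and its weight are uniformly Lipschitz in time. Thus the measures $\mathbb EQ^N$ are tight, and so are the laws of $Q^N$.

Pass to a subsequence, and use Skorokhod's representation to assume $Q^N\to Q$ almost surely. The objects $\mu,u,\theta$ are functions of $Q^N$, so (11)–(13) are preserved.

Define measures $\rho_t$ by the last formula in (6). Then $\mu_t$ and $u_t\,dx$ converge weakly to $\rho_t$ for every $t$. By (13) and Fatou's lemma, $\rho$ has a density in $(L^1\cap L^{m+1})(\Omega\times(0,T)\times\mathbb R^d)$.

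For fixed $\delta$, put $\bar u=p_\delta u$ and $\rho^\delta=p_\delta\rho$. For every $t$, $\bar u_t\to\rho^\delta_t$ uniformly on $\mathbb R^d$.

**Step 3: absence of oscillations.** This step plays the role of the two-block estimate of [20]. We have the identity

$$\int(u-\bar u)\big(\beta(u)-\beta(\bar u)\big)d\theta=\int(u-\bar u)a(u)\,d\mu-\int\beta(\bar u)\,d\mu+\int\bar u\beta(\bar u)\,d\theta.\tag{14}$$

For fixed $\delta$, we have $\bar u\le C_\delta$ and $\beta(\bar u)\le C_\delta\bar u$. Also $\int\bar u\,d\theta=\langle p_\delta\mu,K_\varepsilon\theta\rangle\le C$. So the last two integrals in (14) are bounded by $C_\delta$.

The first of them converges to $\int\beta(\rho^\delta)\,d\rho_t$. In the second, the region $|x|>R$ contributes at most $C_\delta\sup_{|x|>R}\bar u$. This is small for large $R$ and $N$, because $\rho^\delta_t$ vanishes at infinity. Lemma 2(c) therefore gives

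$$\limsup_N\int\bar u\beta(\bar u)\,d\theta\le\int\rho^\delta\beta(\rho^\delta)\,dx .$$

By (11), (12) and the reverse Fatou lemma,

$$\limsup_N\mathbb E\iint(u-\bar u)\big(\beta(u)-\beta(\bar u)\big)d\theta\,dt\le e(\delta)+C\sqrt\delta+\mathbb E\iint\beta(\rho^\delta)(\rho^\delta-\rho)\,dx\,dt.$$

The right side tends to zero as $\delta\to0$. Indeed, $\beta(z)\le C(z+z^m)$, and $\rho^\delta\to\rho$ in $L^2\cap L^{m+1}$.

Fix $\alpha,R>0$ and consider the set $\{|x|\le R,\ u\le R,\ |u-\bar u|>\alpha\}$. There the integrand on the left has a positive lower bound, by strict monotonicity and compactness. On the same set, $\theta\ge\mu/R$. The sets $\{|x|>R\}$ and $\{u>R\}$ have small expected mass, by tightness and (12). Hence

$$\lim_{\delta\to0}\limsup_N\mathbb E\int_0^T\mu_t\big(|u-\bar u|>\alpha\big)\,dt=0.\tag{15}$$

**Step 4: replacement.** Let $\Psi(r,Y,V,z)$ be continuous in time, path and $z$, with $|\Psi|\le C(1+z^{m-1})$. We claim that, for $s<t$,

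$$\int_s^t\!\!\int\Psi\big(r,Y,V,u_r(Y_r)\big)\,dQ^N\,dr\longrightarrow\int_s^t\!\!\int\Psi\big(r,Y,V,\rho(r,Y_r)\big)\,dQ\,dr\quad\text{in }L^1(\Omega).\tag{16}$$

By (12) and $\rho\in L^{m+1}$, truncation in $z$ reduces the claim to bounded $\Psi$. By (15), tightness and uniform continuity on compact sets, we may replace $u$ by $\bar u$. The error vanishes as $N\to\infty$ and then $\delta\to0$.

At fixed $\delta$, the limit $N\to\infty$ replaces $(Q^N,\bar u)$ by $(Q,\rho^\delta)$. Finally, $\rho^\delta\to\rho$ almost everywhere, and the law of $Y_r$ under $Q$ is at most $C\rho_r$. Dominated convergence proves (16).

**Step 5: identification of the limit.** Let $\varphi\in C_c^\infty$, and let $\Xi$ be a bounded continuous function of the path up to time $s$. Consider

$$\int\Xi\cdot\Big(\varphi(Y_t)-\varphi(Y_s)-\int_s^t\big(a(u_r)\Delta\varphi+b(u_r)\cdot\nabla\varphi\big)(Y_r)\,dr\Big)dQ^N.$$

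On the original probability space, this is an average of $N$ orthogonal martingale increments. By (12), its second moment is at most $C/N$.

Apply (16) to a countable determining family of $(\varphi,\Xi,s,t)$. It follows that $Q$ almost surely solves the martingale problem in (6). The identity $\log V_t=\int_0^t\Lambda\,ds$ passes to the limit in the same way, tested against bounded continuous functions of the whole path. The initial law is $\zeta$, by the law of large numbers. Itô's formula for $\varphi(Y_t)V_t$ then gives (1).

**Step 6: strong convergence.** Let $\chi:[0,\infty)\to[0,1]$ be continuous and compactly supported, with $\chi=1$ on $[0,R]$. Put $\nu=\chi(u)\mu$.

By (16), the following hold almost surely along a further subsequence. First, $K_\varepsilon\nu\to\chi(\rho)\rho$ in distributions, and the total space-time masses converge. Second, using $\widehat K^2\le\widehat K$ and (7),

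$$\int_0^T\|K_\varepsilon\nu\|_2^2\,dt\le\iint\chi(u)^2u\,d\mu\,dt\longrightarrow\iint\chi(\rho)^2\rho^2\,dx\,dt .$$

So $K_\varepsilon\nu\to\chi(\rho)\rho$ strongly in $L^2$, and then in $L^1$ by Scheffé's lemma.

By (12), $\mathbb E\|u-K_\varepsilon\nu\|_{L^1}\le CR^{-m}$. The same bound holds for $\rho-\chi(\rho)\rho$. Thus $\mathbb E\|u-\rho\|_{L^1}\to0$. Interpolation with (13) gives $\mathbb E\|u-\rho\|_{L^q}^q\to0$, which proves part 1.

**Step 7: uniqueness.** Fix a realization of $\rho$, and put $w=\rho-\bar\rho$. Let $G,F,f$ be the differences of $\beta,zb,z\Lambda$ between $z=\rho$ and $z=\bar\rho$. Then

$$\partial_tw=\Delta G-\operatorname{div}F+f,\qquad w_0=0 .$$

Fix $R$ much larger than $1+\|\bar\rho\|_\infty$. Using (U) where $\rho\le R$ and (H) where $\rho>R$, we get

$$|F|^2+f^2\le CwG,\qquad G^2\le C(1+\rho^{m+1})\,wG.\tag{17}$$

Let $H=\int_0^1p_s\,ds$ and $\mathcal E(t)=\langle w_t,Hw_t\rangle$. Test the equation with $Hp_\sigma w$ and let $\sigma\to0$. The limit is justified because $w\in L^2\cap L^{m+1}$, $G\in L^2+L^{(m+1)/m}$ and $F,f\in L^2$. We obtain

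$$\tfrac12\mathcal E(t)+\int_0^t\langle w,G\rangle\,ds=\int_0^t\big(\langle p_1w,G\rangle+\langle\nabla Hw,F\rangle+\langle Hw,f\rangle\big)\,ds.$$

By the Fourier transform,

$$\|p_1w\|_2^2+\|p_1w\|_\infty^2+\|\nabla Hw\|_2^2+\|Hw\|_2^2\le C\mathcal E .$$

Young's inequality and (17) now give $\mathcal E(t)\le C\int_0^t(1+\|\rho_s\|_{m+1}^{m+1})\mathcal E(s)\,ds$. By Gronwall's lemma, $\rho=\bar\rho$.

It remains to identify $Q$. The coefficients $\bar a=a(\bar\rho)$ and $\bar b=b(\bar\rho)$ are bounded. Condition (U) with $z'=0$ gives $|\bar b|^2\le C\bar a$. The same computation, with $G=\bar aw$, $F=\bar bw$ and $f=0$, therefore proves uniqueness for

$$\partial_tv=\Delta(\bar av)-\operatorname{div}(\bar bv)$$

in $L^\infty_t(L^1\cap L^\infty)$, from any starting time.

We finish with the usual conditioning argument of Stroock and Varadhan. Suppose two solutions of (6) with $\rho=\bar\rho$ give the same law to $(Y_{t_1},\dots,Y_{t_n})$, where $t_1<\dots<t_n$. Let $\Xi\ge0$ be a bounded function of this vector. For $t\ge t_n$, the two measures $E[\Xi;Y_t\in dx]$ solve the linear equation above and are bounded by $C\bar\rho_t$. They agree at $t_n$, so they agree afterwards.

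By induction, starting from $t_1=0$, the law of $Y$ is unique. Since $V$ is a function of $Y$, the law $Q$ is unique. All subsequential limits coincide, which proves part 2. ∎

## 5. Proof of Theorem C

For matrix diffusions we use linear stability in place of monotonicity. Repeated indices are summed.

**Lemma 3.** *Let $A,B$ be bounded, uniformly continuous symmetric matrix fields on $[0,T]\times\mathbb R^d$, with $A\ge cI$ and $A+B\ge cI$. Let $1<p<\infty$. There are $C,\sigma_0,\varepsilon_0$ with the following property. Suppose $\sigma\ge\sigma_0$, $\varepsilon\le\varepsilon_0$, $\tau\le T$, and $y,R_\alpha\in L^p((0,\tau)\times\mathbb R^d)$ satisfy*

$$\partial_ty=\partial_{ij}(A_{ij}y+B_{ij}K_\varepsilon y)+\sum_{|\alpha|\le2}\partial^\alpha R_\alpha,\qquad y(0)=0.$$

*Then, with $\|f\|_*=\|e^{-\sigma t}f\|_{L^p((0,\tau)\times\mathbb R^d)}$,*

$$\|y\|_*\le C\sum_\alpha\sigma^{|\alpha|/2-1}\|R_\alpha\|_* .$$

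*Proof.* First let $A,B$ be constant. Since $0\le\widehat K\le1$, the symbol

$$q(\xi)=\big(1-\widehat K(\varepsilon\xi)\big)A\xi\cdot\xi+\widehat K(\varepsilon\xi)(A+B)\xi\cdot\xi$$

satisfies $q\ge c|\xi|^2$. Since $\widehat K$ is a Schwartz function, $|\nabla^nq|\le C_n|\xi|^{2-n}$ uniformly in $\varepsilon$. The functions

$$(s,\xi)\longmapsto\frac{\sigma^{1-|\alpha|/2}\,\xi^\alpha}{is+\sigma+q(\xi)}$$

thus remain uniformly bounded under any fixed product of the operators $s\partial_s$ and $\xi_j\partial_{\xi_j}$. By the Marcinkiewicz theorem [22, Ch. IV], they are uniformly bounded $L^p(\mathbb R^{1+d})$ multipliers. Extending $R_\alpha$ by zero gives the estimate.

For variable coefficients, extend $A,B$ constantly in time outside $[0,T]$. Take $\chi\in C_c^\infty(\mathbb R^{1+d})$ supported in the ball of radius $r$, with $\|\chi\|_p=1$. Let $\chi_0$ be its translate to $(t_0,x_0)$, and let $A^0,B^0$ be the coefficients at that point.

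Then $\chi_0y$ solves the equation with coefficients $A^0,B^0$. Its forcing consists of three parts:

- the terms $\chi_0\partial^\alpha R_\alpha$;
- the second-order term $\partial_{ij}$ applied to
$$\chi_0(A-A^0)_{ij}y+\chi_0(B-B^0)_{ij}K_\varepsilon y+B^0_{ij}\big(\chi_0K_\varepsilon y-K_\varepsilon(\chi_0y)\big);$$
- terms of order at most one, in which a derivative of $\chi_0$ multiplies $y$, $Ay$ or $BK_\varepsilon y$.

Apply the constant-coefficient estimate and take the $L^p$ norm in $(t_0,x_0)$. By Minkowski's inequality, the commutator contributes at most $C\varepsilon\|\nabla\chi\|_p\|y\|_*$. If $\operatorname{osc}$ is the modulus of continuity of $(A,B)$, we obtain for $\sigma\ge1$

$$\|y\|_*\le\big(C\operatorname{osc}(r)+C_r\varepsilon+C_r\sigma^{-1/2}\big)\|y\|_*+C_r\sum_\alpha\sigma^{|\alpha|/2-1}\|R_\alpha\|_* .$$

Choose $r$ first, and then $\varepsilon_0$ and $\sigma_0$, to absorb the first term. ∎

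We now prove the theorem. Since $\|u_t\|_2^2\le C\varepsilon^{-d}$, it suffices to treat small $\varepsilon$. Put

$$w=\mu-\rho,\qquad\mathsf e=\varepsilon^2+\sqrt\lambda .$$

As $\lambda\le C\varepsilon^\gamma$, we can fix $p_0>\max(d,2)$ with $\mathsf e^{p_0}\le C\varepsilon^{2d+6}$. Below, $p\in\{2,p_0\}$.

**Step 1: norms.** Fix an even integer $k>d+2$, and set

$$J=(1-\varepsilon^2\Delta)^{-k/2},\qquad[\varphi]=\max_{|\alpha|\le k}\|(\varepsilon\partial)^\alpha\varphi\|_\infty .$$

The operator $J$ is convolution with a rescaled Bessel kernel, also denoted $J$. It satisfies $0\le J\le C\kappa_\varepsilon$ and $|\nabla J|\le C\varepsilon^{-1}\kappa_\varepsilon$.

Uniformly in $\varepsilon$,

$$\|J(\varphi w)\|_p\le C[\varphi]\|Jw\|_p,\qquad\|(\varepsilon\partial)^\alpha K_\varepsilon w\|_p\le C_\alpha\|Jw\|_p.\tag{18}$$

Indeed, rescaling reduces both bounds to $\varepsilon=1$. Then $\|Jw\|_p$ is equivalent to the $W^{-k,p}$ norm [22, Ch. V], and both follow by duality.

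If $\varphi$ has bounded derivatives, we also have

$$\|J(\varphi w)-\varphi Jw\|_p\le C_\varphi\,\varepsilon\|Jw\|_p.\tag{19}$$

To see this, let $f=Jw$. Leibniz's rule gives $\varphi J^{-1}f-J^{-1}(\varphi f)=\varepsilon\sum_{|\alpha|<k}(\varepsilon\partial)^\alpha(c_\alpha f)$ with bounded $c_\alpha$. Now apply $J$, noting that each $J(\varepsilon\partial)^\alpha$ is bounded on $L^p$.

For a small $\delta\in(0,1)$, to be chosen below, define

$$\tau=T\wedge\inf\{t:[K_\varepsilon w_t]\ge\delta\}.$$

Since $K$ is even, $[K_\varepsilon\rho-\rho]+\|K_\varepsilon\rho-\rho\|_p\le C\varepsilon^2$. Thus, for $t<\tau$ and small $\varepsilon$,

$$[u-\rho]\le2\delta,\qquad\|u-\rho\|_p\le C(\|Jw\|_p+\varepsilon^2).\tag{20}$$

**Step 2: linearization.** For each coefficient $h\in\{a_{ij},b_i,\Lambda\}$, write $h'=\partial_zh$. Then

$$h(u)\mu-h(\rho)\rho=h(\rho)w+\rho h'(\rho)K_\varepsilon w+R_h,$$

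where

$$R_h=\big(h(u)-h(\rho)\big)w+\rho\big(h(u)-h(\rho)-h'(\rho)(u-\rho)\big)+\rho h'(\rho)(K_\varepsilon\rho-\rho).$$

For $t<\tau$ we have $[h(u)-h(\rho)]\le C\delta$. By (18) and (20), $\|JR_h\|_p\le C\delta\|Jw\|_p+C\varepsilon^2$.

Set $A=a(\rho)$ and $B=\rho a'(\rho)$. These satisfy the assumptions of Lemma 3. Itô's formula and (19) give

$$d(Jw)=\Big(\partial_{ij}(A_{ij}Jw+B_{ij}K_\varepsilon Jw)+\sum_{|\alpha|\le2}\partial^\alpha S_\alpha\Big)dt+J\,d\mathcal M.\tag{21}$$

Here $d\mathcal M(\varphi)=N^{-1}\sum_iV^i\nabla\varphi(X^i)\cdot\Phi\,dW^i$. For $t<\tau$, with $C$ independent of $\delta$,

$$\|S_\alpha\|_p\le\begin{cases}C(\delta+\varepsilon)\|Jw\|_p+C\varepsilon^2,&|\alpha|=2,\\ C\|Jw\|_p+C\varepsilon^2,&|\alpha|\le1.\end{cases}$$

**Step 3: the noise.** Define

$$Z_t=p_tJw_0+\int_0^{t\wedge\tau}p_{t-s}J\,d\mathcal M_s .$$

For $s<\tau$ we have $u_s\le C$, and so $\mu_s(B(x,\varepsilon))\le C\varepsilon^d$. Hence

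$$\|\kappa_\ell\mu_s\|_\infty+\|\kappa_\ell\mu_s\|_1\le C\qquad\text{for all }\ell\ge\varepsilon.\tag{22}$$

Let $\ell=(t-s+\varepsilon^2)^{1/2}$. Then $|\nabla(p_{t-s}*J)|\le C\ell^{-1}\kappa_\ell$. To see this, put the derivative on the wider kernel and use $\kappa_\ell*\kappa_{\ell'}\le C\kappa_\ell$ for $\ell'\le\ell$.

The bracket of the stochastic integral in $Z_t(x)$ is therefore at most

$$\frac CN\int_0^{t\wedge\tau}\ell^{-d-2}\,(\kappa_\ell\mu_s)(x)\,ds .$$

By (22), this function of $x$ is bounded by $C\lambda$ in both $L^1$ and $L^\infty$.

For the initial term, Rosenthal's inequality gives

$$\mathbb E|Jw_0(x)|^p\le C\big(N^{-1}\mathbb EJ(x-X_0^1)^2\big)^{p/2}+CN^{1-p}\,\mathbb EJ(x-X_0^1)^p\le C\lambda^{p/2}(J\rho_0)(x).$$

Applying the Burkholder–Davis–Gundy inequality and integrating in $x$, we conclude that

$$\sup_{t\le T}\mathbb E\|Z_t\|_p^p\le C\lambda^{p/2}.\tag{23}$$

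**Step 4: the estimate before $\tau$.** On $(0,\tau)$, the function $y=Jw-Z$ solves the equation of Lemma 3 pathwise, with $y(0)=0$. Its forcing is

$$\sum_\alpha\partial^\alpha S_\alpha+\partial_{ij}\big((A-I)_{ij}Z+B_{ij}K_\varepsilon Z\big).$$

Choose $\sigma$ large to absorb the terms with $|\alpha|\le1$. Then choose $\delta$ and $\varepsilon$ small to absorb those with $|\alpha|=2$. Make these choices for both values of $p$. By (23),

$$\mathbb E\int_0^\tau\|Jw_t\|_p^p\,dt\le C\mathsf e^p.\tag{24}$$

**Step 5: stopping is unlikely.** Take $p=p_0$, and let $v=(\varepsilon\partial)^\alpha K_\varepsilon w$ with $|\alpha|\le k+1$.

By (18) and (21), the drift of $v$ before $\tau$ has $L^p$ norm at most $C\varepsilon^{-2}(\|Jw\|_p+\varepsilon^2)$. The bracket of $v(x)$ has time derivative at most $C\varepsilon^{-2}\lambda(\kappa_\varepsilon\mu)(x)$. Apply Itô's formula to $|v(x)|^p$ and integrate in $x$. Hölder's and Young's inequalities, with (22) and (24), give

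$$\mathbb E\|v_\tau\|_p^p\le C\lambda^{p/2}+C\varepsilon^{-2}\,\mathbb E\int_0^\tau\big(\|Jw\|_p^p+\mathsf e^p\big)dt\le C\varepsilon^{-2}\mathsf e^p .$$

Since $p>d$, the rescaled Sobolev inequality gives

$$[K_\varepsilon w]\le C\varepsilon^{-d/p}\sum_{|\alpha|\le k+1}\|(\varepsilon\partial)^\alpha K_\varepsilon w\|_p .$$

On $\{\tau<T\}$ we have $[K_\varepsilon w_\tau]\ge\delta$. By Markov's inequality,

$$\mathbb P(\tau<T)\le C\varepsilon^{-d-2}\mathsf e^{p_0}\le C\varepsilon^{d+4}.$$

Finally, use (20) and (24) with $p=2$:

$$\mathbb E\int_0^T\|u-\rho\|_2^2\,dt\le C\mathsf e^2+C\varepsilon^{-d}\,\mathbb P(\tau<T)\le C(\varepsilon^4+\lambda).\qquad∎$$

## 6. Proof of Proposition D

**Part 1.** Since $u(X^i)\ge\lambda\ge\lambda_0$, the particles are independent Brownian motions with diffusivity $\lambda_0$. Hence $\mu_t\to p_{\lambda_0t}\rho_0$, which is positive everywhere for $t>0$.

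Take $\rho_0\le\lambda_0$ with compact support. The solution of (3) then solves $\partial_t\rho=\Delta\rho^2$, so its support stays compact [16]. The two limits differ.

**Part 2.** By continuity, there are $L>0$ and a nonzero $\xi_0\in(2\pi/L)\mathbb Z^d$ with $\widehat K(\xi_0)<0$. Minimize

$$L^{-d}\int_{[0,L)^d}K*\nu\,d\nu$$

over nonnegative $L$-periodic measures $\nu$ of mean density one. A minimizer $\nu$ exists by compactness. Testing with the density $1+\cos(\xi_0\cdot x)$ shows that the minimum $e$ is less than $1$. The first-order condition gives $K*\nu=e$ on $\operatorname{supp}\nu$.

Choose $\alpha>1$ with $\alpha e<1$. Approximate $\nu$ weakly by a periodic measure $\nu'$ of mean density one, with finitely many equal atoms per cell, all in $\operatorname{supp}\nu$ and with repetitions allowed. We can arrange that $\max_{\operatorname{supp}\nu'}\alpha K*\nu'<1$.

Let $\mathcal Q$ be a cube of volume $1/\alpha$, and set $\rho_0=\alpha\mathbf 1_{\mathcal Q}$. Rescale the atoms of $\nu'$ by $\varepsilon$, and distribute the $N$ particles as evenly as possible among those lying in $\mathcal Q$. The number of particles per atom diverges, because $N\varepsilon^d\to\infty$. Therefore $\mu_0\to\rho_0$ and

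$$u_0(x)\le(1+o(1))\,\alpha(K*\nu')(x/\varepsilon).$$

Thus $u_0$ is uniformly bounded, and eventually $u_0(X^i_0)<1$ for every $i$. No particle ever moves. However, $\rho_0$ is not stationary for (3), since $\Delta(\rho_0-1)_+\ne0$.

Finally, assume (K), and take any configurations with the stated properties. Then $\langle w_0,K_\varepsilon w_0\rangle\le C$, so frequencies $|\xi|>R$ contribute at most $CR^{-2}$ to $\|w_0\|_\varepsilon^2$. For $|\xi|\le R$, we have $|\widehat w_0(\xi)|\le C|\xi|$ and $\widehat w_0\to0$ pointwise. Hence $\|w_0\|_\varepsilon\to0$, and (5) gives convergence. ∎
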